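\documentclass[pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Frustration Raises the Crossover Exponent of Two-Dimensional Dilute Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect energy of the Edwards-Anderson model on bond-diluted square
lattices is bounded rigorously for all bond densities $p\geq p_c$, sizes
and temperatures. At $p_c$ it is smaller, by a power of the size, than
the inverse number of red bonds, which sets the scale for the
ferromagnet. In terms of exponents this gives $y_P<-1/\nu$, so the
thermal-percolative crossover exponent $\phi=-\nu y_P$ is strictly larger
than one. Previously this was known only from scaling arguments and
simulations. Spin correlations are also shown to decay exponentially for
$T\geq C(p-p_c)^{1+\delta}$ with some $\delta>0$. The proof applies
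reduction rules to the distributions of the couplings, and shows that the
blobs of the percolation backbone weaken it at every length scale.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Few of the exponents that describe finite-dimensional spin glasses are
under mathematical control. This holds even in two dimensions for the
Edwards-Anderson model~\cite{EA},
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{i,j}\,x_i\,x_j,\qquad x_i=\pm1 .
\end{equation}
We consider it on an $L\times L$ lattice that is periodic horizontally
and has free boundaries vertically. Each bond is present ({\em open})
with probability $p$ and absent ({\em closed}) otherwise. Open bonds
carry independent symmetric couplings, for instance Gaussian ones. Let
$\Delta F$ be the change of the free energy when the periodic boundary is
made anti-periodic. At $T=0$ it is the defect energy $\Delta E$, and its
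standard deviation defines the stiffness exponent through
$\sigma(\Delta E)\sim L^y$~\cite{FH}.

Near the percolation threshold $p_c=1/2$, the correlation length
$\xi\sim(p-p_c)^{-\nu}$ enters as a second scale. The Ansatz of
Refs.~\cite{BBF,BF} reads
\begin{equation}
\sigma(\Delta E)\sim\xi^{y_P}\,(L/\xi)^{y}\,f(L/\xi),
\label{ansatz}
\end{equation}
with $\sigma\sim L^{y_P}$ at $p_c$. Boettcher and Hartmann~\cite{BH}
tested it with exact ground states. They obtained $y=-0.281(3)$, and
$y_P=-0.98(2)$ directly at $p_c$, whereas their data collapse returned
$y_P=-0.77(5)$. Later simulations gave $y=-0.2793(3)$~\cite{KW} and
$y_P=-0.993(3)$~\cite{BM,Brev}. With $\nu=4/3$, the latter corresponds
to a crossover exponent $\phi=-\nu y_P=1.323(4)$.

The published rigorous results that we know of do not separate these
numbers from the ones that follow without using frustration. A surface
estimate gives $y\leq1/2$~\cite{NS,CGG}. Comparison with percolation
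shows that there is no order for $T\geq C(p-p_c)$~\cite{ACCN,Newman},
which corresponds to $\phi\geq1$. The value $\phi=1$ is that of
Coniglio's picture of the ferromagnet~\cite{Coniglio}. There, only the
roughly $L^{1/\nu}$ singly connected ({\em red}) bonds of the backbone
matter, and the multiply connected blobs between them act as rigid units.

Here we prove that this picture fails for the spin glass, by a power of
$L$. Two strands of a blob can carry couplings that nearly cancel. As a
result, the blobs of each size provide a fixed fraction of additional
weak places, and these gains multiply over the scales. We obtain an upper
bound of the form of Eq.~(\ref{ansatz}) with $y_P<-1/\nu$. The gap is not
explicit, and the bound has the known exponent $1/2$ in place of $y$. Our
advance therefore concerns the dependence on dilution, and not the value
of $y$.

Sec.~\ref{rules} derives the reduction rules, and Sec.~\ref{scaling}
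states the results. They are proved in Sec.~\ref{proofs}, and
Sec.~\ref{conclusion} lists what remains open.

\section{Reduction Rules}
\label{rules}

\subsection{Effective Couplings}

A {\em network} is a finite graph with two distinct terminal spins $u,v$.
Tracing out all other spins leaves a constant and a term $-Kx_ux_v$. Here
$2K=F_--F_+$, where $F_\pm$ are the free energies with $x_ux_v=\pm1$
(ground-state energies at $T=0$). We need two properties of $K$.

First, $K$ is monotone and 1-Lipschitz in each coupling $J_e$ when the
others are fixed. The direction of monotonicity may depend on the others.
Indeed, for $T>0$,
$$
\partial K/\partial J_e=\tfrac12\left[\tanh(J_e/T+a_+)-\tanh(J_e/T+a_-)\right],
$$
where $a_\pm\in[-\infty,\infty]$ do not depend on $J_e$. The case $T=0$
follows by taking a limit.

Second, reversing the couplings on the boundary of a vertex set is a
gauge transformation. If the set contains exactly one terminal, this
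reverses $K$ and leaves the constant unchanged. In particular,
independent symmetric couplings give a symmetric $K$.

\subsection{Rates}

We say that a symmetric random variable $X$ has {\em rate} $h>0$ if
\begin{equation}
\PP(|X|>t+s)\leq e^{-hs}\,\PP(|X|>t)\qquad\text{for all }s,t\geq0 .
\label{rate}
\end{equation}
It then also has every smaller rate, and $X=0$ has every rate. A standard
Gaussian has rate $\sqrt{2/\pi}$. Centered uniform and two-sided
exponential variables have positive rates, but $\pm J$ bonds do not.
{\em Throughout, we assume that the couplings have a positive rate, and we
choose the energy unit so that this rate is one.}

Let $Z$ have density $\frac h2e^{-h|z|}$. A variable of rate $h$ has the
law of $\psi(Z)$, where $\psi$ is odd and
$$
\psi(z)=\inf\{t\geq0:\PP(|X|>t)\leq e^{-hz}\},\qquad z\geq0 .
$$
By Eq.~(\ref{rate}), $\psi$ is nondecreasing and 1-Lipschitz. Hence
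$\EE|X|\leq1/h$ and $\EE X^2\leq2/h^2$. This is the usual transport from
the exponential law in isoperimetry~\cite{BoHo}. The following rules hold
for every $T\geq0$ and for independent couplings.

{\it Rule I (series):} Two bonds in series, with rates $h_1$ and $h_2$,
give an effective coupling of rate $h_1+h_2$.

{\it Proof.} The modulus of the effective coupling is $k(|X_1|,|X_2|)$,
where $\tanh(k(x,y)/T)=\tanh(x/T)\tanh(y/T)$, and $k=\min(x,y)$ at $T=0$.
The function $k$ is nondecreasing and at most $\min(x,y)$. For $T>0$ it
satisfies $\partial_xk+\partial_yk=\tanh((x+y)/T)\leq1$. Thus
$g(x,y)=k(\psi_1(x),\psi_2(y))$ obeys
$$
g(x,y)\leq\min(x,y),\qquad g(x+s,y+s)\leq g(x,y)+s .
$$
So $g(|Z_1|,|Z_2|)>t+s$ requires both $|Z_i|>s$ and
$g(|Z_1|-s,|Z_2|-s)>t$. Since $|Z_1|$ and $|Z_2|$ are memoryless, this
has probability $e^{-(h_1+h_2)s}\,\PP(g(|Z_1|,|Z_2|)>t)$. $\square$

{\it Rule II (cut):} Let bonds with rates $h_1,\ldots,h_k$ form the
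boundary of a vertex set that contains $u$ but not $v$. Then $K$ has rate
$h=(\sum_i1/h_i)^{-1}$, whatever the other couplings are.

{\it Proof.} Fix the other couplings, and regard $K$ as a function of
$Z_1,\ldots,Z_k$. It is monotone and 1-Lipschitz in each variable, and
odd under their joint reversal. For $t\geq0$ put $a(t)=\PP(K>t)$. Let
$b_i$ be the probability that $K>t$ but $K\leq t$ after reversing $Z_i$.
Reversing the variables one after another turns $K>t$ into $K<-t$, and
each step preserves the measure. Therefore $a(t)\leq\sum_ib_i$.

Now fix all variables except $Z_i$. By symmetry we may assume that $K$ is
nondecreasing in $Z_i$, so that $K>t$ exactly when $Z_i>z$. If $z$ is
infinite, there is no contribution to $b_i$. Otherwise the contribution
is $\PP(Z_i>|z|)=\frac12e^{-h_i|z|}$. On the other hand,
$z<Z_i\leq z+s$ implies $t<K\leq t+s$, and this has probability at least
$s\,e^{-h_is}\,\frac{h_i}2e^{-h_i|z|}$. Averaging gives
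$$
a(t)-a(t+s)\geq s\,e^{-h_is}\,h_i\,b_i .
$$
Divide by $h_i$ and sum over $i$. This yields
$a(t+s)\leq(1-hs\,e^{-s\max h_i})\,a(t)$. Iterating with $s\to0$ proves
Eq.~(\ref{rate}). $\square$

Rule II is where the random signs enter. It is false for ferromagnetic
bonds, since the sum of two positive Gaussian moduli has zero density at
the origin.

Rates thus combine like electrical resistances. On any series-parallel
network, the effective resistance between the terminals is a rate for
$K$. Resistance bounds of a related kind are known for exponential
first-passage percolation~\cite{LPP}.

{\it Rule III (fluctuations):} Let $Y$ be a function of $k$ independent
variables of rate $h$. If $Y$ is 2-Lipschitz in each of them and odd
under their joint reversal, then $\EE Y^2\leq8k/h^2$.

This is the Efron-Stein inequality, since $\EE Y=0$.

\subsection{Cells}

The {\em open boundary} of a vertex set consists of the open bonds with
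exactly one end in the set. A {\em cell} is a finite vertex set,
connected by open bonds, whose open boundary has exactly two bonds. Its
network consists of the open bonds that touch it. The terminals are the
outer ends of the two boundary bonds, treated as distinct. A cell can be
traced out and replaced by one bond, and reversing either boundary bond
reverses the new coupling.

A cell has {\em strength} $h$ if its effective coupling has rate $h$ for
every $T\geq0$ and every choice of independent rate-one couplings on its
open bonds. A large strength therefore means a weak coupling. Strength
depends only on the percolation configuration. It is preserved when some
couplings are set to zero.

\section{Scaling Ansatz}
\label{scaling}

Let $B_n=[-n,n]^2$. Let $\alpha(m,n)$ be the probability, at $p=1/2$, that
$B_n\setminus B_m$ is crossed by four arms that are alternately open and
dual. (A dual path crosses only closed bonds, unless exceptions are
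named.) Put
$$
\alpha(n)=\alpha(1,n),\qquad\rho(n)=n^2\alpha(n).
$$
Then $\rho(n)$ is the order of the mean number of red bonds at scale $n$.
Let $\xi(p)\geq1$ be Kesten's correlation length, with
$\xi(1/2)=\infty$. His scaling relation~\cite{Kesten,Nolin} is
\begin{equation}
\rho(\xi(p))\asymp(p-1/2)^{-1},
\label{kesten}
\end{equation}
where $\asymp$ denotes equality up to constant factors. The constants
$c,C,\epsilon>0$ below do not depend on $L$, $p$, $T$ or the coupling
distribution.

{\bf Theorem 1.} {\it There is $\epsilon>0$ such that, for all
$p\geq1/2$, $L\geq3$ and $T\geq0$,}
\begin{equation}
\sigma(\Delta F)\leq\frac{C}{\Lambda^{\epsilon}\,\rho(\Lambda)}
\left(\frac L\Lambda\right)^{1/2},\qquad\Lambda=\min\{L,\xi(p)\}.
\label{main}
\end{equation}

{\bf Theorem 2.} {\it Let $p\geq1/2$, $C\leq n\leq\xi(p)$ and
$T\,n^\epsilon\rho(n)\geq C$. On every finite subgraph of
$\mathbb Z^2$ with free boundaries,}
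\begin{equation}
\EE\,|\langle x_ix_j\rangle|\leq C\,e^{-c|i-j|/n}.
\end{equation}

If $\nu$ exists, then $\rho(n)=n^{1/\nu+o(1)}$, and Theorem 1 at $p_c$
gives
\begin{equation}
y_P\leq-1/\nu-\epsilon,\qquad\phi\geq1+\nu\epsilon .
\end{equation}
For $\nu=4/3$ this reads $y_P<-3/4$.

The strict inequality can also be stated without assuming any exponent.
Since $\rho(n)\leq n^2$, Eqs.~(\ref{kesten}) and~(\ref{main}) imply
\begin{equation}
\sigma(\Delta F)\leq C\,(p-p_c)^{1+\epsilon/2}\,(L/\xi)^{1/2}
\qquad\text{for }L\geq\xi .
\end{equation}
Likewise, Theorem 2 with $n=\xi(p)$ gives exponential decay for
$T\geq C(p-p_c)^{1+\epsilon/2}$ when $p$ is near $p_c$.

Both statements fail for the ferromagnet with couplings $|J_{i,j}|$,
where the $J_{i,j}$ are Gaussian. At $p_c$, the bonds with
$|J|>1/\rho(L)$ still contain a loop around the cylinder with probability
at least $c$, by Eq.~(\ref{kesten}). An anti-periodic boundary breaks one
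of its bonds, so the root-mean-square defect energy is at least
$c/\rho(L)$. Moreover, this ferromagnet is ordered for
$T\leq c(p-p_c)$~\cite{ACCN}. The extra power is therefore an effect of
frustration.

\section{Multiscale Analysis}
\label{proofs}

We may assume $p\leq3/4$. Otherwise $\xi(p)$ is bounded, Theorem 2 is
empty, and Theorem 1 follows from Rule III applied to a straight seam of
bonds. All local events below have size at most a fixed multiple of
$\xi(p)$. Distances are taken in the maximum norm, and rounding is
ignored.

We repeatedly use one fact from planar duality. A closed walk on the dual
lattice inside a box encloses, modulo two, a vertex set in that box. The
open boundary of this set consists of the open bonds that the walk
crosses an odd number of times.

\subsection{Percolation Estimates}
\label{inputs}

The {\em cross} of size $n$ consists of the {\em core} $B_n$ and four
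corridors. The corridors are $[n,3n]\times[-n/2,n/2]$ and its rotations
by right angles. A {\em left-right path} joins the far ends of the
horizontal corridors, within them and the core. A {\em top-bottom path}
is a dual path defined in the same way with the vertical corridors.

An event is {\em regular} if it depends only on the cross and, for each
configuration of the core, is increasing in the horizontal corridors and
decreasing in the vertical ones.

We use the following estimates, which are uniform below $\xi(p)$.
Items (P1)--(P4) belong to Kesten's theory~\cite{Kesten}; see
Ref.~\cite{Nolin}, Secs.~4, 6 and 7, and Sec.~8.1 there for bond
percolation on the square lattice.

{\it (P1) Gluing.} Take a bounded number of disjoint crosses of
comparable size, with a regular event on each. Join their corridors by
{\em tubes}, that is, by chains of open or dual crossings of rectangles
of comparable size and bounded aspect ratio. Tubes avoid the cores, and
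the regions used for open and for dual connections are disjoint. The
joint probability is then at least $c$ times the product of the
probabilities of the regular events. This follows from the
Russo-Seymour-Welsh (RSW) bounds and Harris' inequality, applied
conditionally on the cores.

{\it (P2) Scaling.} Four-arm probabilities at $p$ are comparable to those
at $1/2$. For $l\leq m\leq n$ and some $a>0$,
\begin{equation}
\alpha(l,m)\,\alpha(m,n)\asymp\alpha(l,n),\qquad
c\,(n/m)^a\leq\rho(n)/\rho(m)\leq C\,(n/m)^2 .
\label{qm}
\end{equation}
At bond density $1/2-D/\rho(n)$, a dual circuit surrounds an $n\times n$
square within distance $n$ with a probability that tends to one as
$D\to\infty$, uniformly in large $n$.

{\it (P3) Extension.} Let $E$ be regular for a cross of size
$n\leq N/100$ centered in $B_{N/4}$. There is an event $E^*$ with
\begin{equation}
\PP(E\cap E^*)\geq c\,\PP(E)\,\alpha(n,N),
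\end{equation}
on which every open left-right path and every top-bottom path of the
small cross is continued to one of the cross of size $N$. The
continuations use open bonds in the first case and cross closed bonds in
the second. We include in $E^*$ dual horizontal crossings of two fixed
strips along the top and the bottom of $B_N$. The dual continuations
traverse these strips before leaving $B_N$. This is the arm-separation
theorem combined with (P1).

{\it (P4) One separation step.} Center the boxes at a bond $e$. Let
$A(n)$ be the event that $e$ is open and has four alternating arms to
distance $n$. Let $\hat A(n)$ be the event that the cross of size $n$ has
an open left-right path, and a top-bottom path that crosses $e$ and
otherwise only closed bonds. For each $\delta>0$, every event $F$
determined by $B_n$ satisfies
\begin{equation}
\PP(F\cap A(2n))\leq\delta\,\PP(F\cap A(n))+C_\delta\,\PP(F\cap\hat A(4n)).
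\label{sep}
\end{equation}
This is the inductive step in the proof of the separation theorem. Except
on an event of probability $\delta$, which is independent of $B_n$, all
disjoint crossings of $B_{2n}\setminus B_n$ can be made well separated
without moving their inner ends. Separated arms are then steered into the
corridors at a cost $C_\delta$, without touching $B_n$.

{\it (P5) Stability.} Mark each bond independently with probability
$D/\rho(n)$, where $n\leq\xi(p)$, and let $l\leq m\leq n$. The
probability that deleting {\em some} set of marked bonds leaves four
alternating arms across $B_m\setminus B_l$ is at most $C_D\,\alpha(l,m)$.

For $p=1/2$ this is Lemma 8.4 of Ref.~\cite{GPS}, which allows arbitrary
changes on the marked bonds; see also Lemma 6.3 of Ref.~\cite{DSV}. It
covers $p>1/2$ as well. That configuration arises from a critical one by
opening an independent set of density $2p-1\leq C/\rho(n)$.

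\subsection{Accumulating Blobs}
\label{growth}

Let $M(n,h)$ be the event that the cross of size $n$ has
\begin{itemize}
\item an open left-right path,
\item a top-bottom path that crosses exactly one open bond $f$, and
\item a cell of strength $h$, lying in the core together with its
network, that has $f$ as a boundary bond.
\end{itemize}
This event is regular. When it occurs, every open left-right path passes
through $f$ and through the cell. Put $\ell_j=1000^j$.

{\bf Lemma 1.} {\it There is $q_*>0$ with the following property. For
every $q>0$ there are $b(q)\geq1$ and $c(q)>0$ such that, if
$\PP(M(\ell_i,h_i))\geq q$ for all $i$ in a finite nonempty set $I$, then
for $j\geq\max I+b(q)$ and $N=\ell_j\leq\xi(p)$,}
\begin{equation}
\PP(M(N,h))\geq q_*,\qquad
h=c(q)\sum_{i\in I}h_i\,\frac{\rho(N)}{\rho(\ell_i)} .
\end{equation}

It is essential that $q_*$ depends neither on $q$ nor on the number of
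scales.

{\it Proof. Step 1: a blob with two weak strands.} Write $\ell=\ell_i$.
Place four copies of $M(\ell,h_i)$, called west, east, north and south,
at $(\mp20\ell,0)$ and $(0,\pm10\ell)$. Add the following tubes:
\begin{itemize}
\item open tubes from the right corridor of the west copy to the left
corridors of the north and south copies, and their mirror images on the
east side;
\item a dual tube from the bottom of the north copy to the top of the
south copy;
\item dual tubes joining the tops of the west, north and east copies at
height $20\ell$, and their mirror images below;
\item tubes from the four outer connections through the corridors of the
cross of size $m_i=50\ell$.
\end{itemize}
The resulting event $G_i$ is regular for that cross, and
$\PP(G_i)\geq cq^4$ by (P1).

Let $e_1,e_2$ be the distinguished bonds of the west and east copies.
Let $f_1,f_2$ be those of the north and south copies, with cells
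$W_1,W_2$. On $G_i$ the following statements hold.
\begin{enumerate}
\item[(a)] There are three top-bottom paths whose open bonds are,
respectively, $\{e_1\}$, $\{e_2\}$ and $\{f_1,f_2\}$.
\item[(b)] Some vertex set $U\subset B_{m_i}$ has open boundary
$\{e_1,e_2\}$.
\item[(c)] $U$ contains an open cycle through $f_1$ and $f_2$. Its
diameter is at least $18\ell$.
\end{enumerate}
Statements (a) and (b) come from the dual tubes. For (c), the open tubes
give a closed walk that uses $f_1$ and $f_2$ once each and avoids $e_1$
and $e_2$. This walk contains a cycle through $f_1$. By (a), every open
cycle in the core uses an even number of the bonds $e_1,f_1,f_2$, so ours
also contains $f_2$. It lies in $U$, because an open walk from the left
reaches $f_1$ after crossing $e_1$ once and before crossing $e_2$.

{\it Step 2: counting the blobs.} For $z\in8m_i\mathbb Z^2\cap B_{N/4}$,
let $E_{i,z}$ be the event that $G_i$ occurs around $z$ and is extended
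to the cross of size $N$ as in (P3). Define
\begin{equation}
X=\sum_{i,z}h_i\,\mathbf 1_{E_{i,z}},\qquad
\mu_i=h_i\,\PP(G_i)\,\frac{\rho(N)}{\rho(m_i)} .
\end{equation}
By (P2) and (P3), $\EE X\geq c\sum_i\mu_i$.

For the second moment, take $(i,z)$ and $(i',z')$ with $i\leq i'$, and
put $d=|z-z'|$. If $d\geq10m_{i'}$, independence in disjoint annuli gives
$$
\PP(E_{i,z}\cap E_{i',z'})\leq
C\,\PP(G_i)\,\PP(G_{i'})\,\alpha(m_i,d)\,\alpha(m_{i'},d)\,\alpha(d,N).
$$
Here $\alpha(m_i,d)\alpha(d,N)\leq C\alpha(m_i,N)$. Summing over dyadic
$d$ with Eq.~(\ref{qm}) gives
$\sum_{z'}\alpha(m_{i'},d)\leq C\rho(N)/\rho(m_{i'})$. These pairs thus
contribute at most $C\mu_i\mu_{i'}$ to $\EE X^2$.

For each $z$, only a bounded number of $z'$ have $d<10m_{i'}$. For them
we use $\PP(E_{i,z})\leq C\,\PP(G_i)\alpha(m_i,N)$, so they contribute at
most $C\mu_ih_{i'}$. If $b(q)$ is large, then $h_{i'}\leq\mu_{i'}$.

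Hence $\EE X^2\leq C(\sum_i\mu_i)^2$, with $C$ independent of $q$ and
$I$. The Paley-Zygmund inequality gives $\PP(X\geq\EE X/2)\geq q_*$. It
remains to show that $X>0$ implies $M(N,X/2)$.

{\it Step 3: the blobs lie in series.} Fix a self-avoiding open
left-right path $\gamma$ of the large cross. Call a bond {\em red} if it
lies on every such path. Delete the red bonds from the open graph in the
core and the horizontal corridors, and call the remaining components
{\em beads}.

By (a), the bonds $e_1,e_2$ of every $E_{i,z}$ that occurs are red. Let
$e$ and $e'$ be the first and the last of all these bonds along $\gamma$.
Their dual paths meet the two horizontal dual crossings of (P3). So
$\{e,e'\}$ is the open boundary of a subset of the core. The component
$W$ of this subset that contains the part of $\gamma$ between $e$ and
$e'$ is a cell. Its network is a series chain of red bonds and beads.

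Consider one occurring $E_{i,z}$. No bond of the cycle in (c) is red,
since it can be bypassed along the cycle. For the same reason, no bond in
the networks of $W_1$ or $W_2$ is red. The cycle and the two cells
therefore lie in one bead. This bead is contained in $U$, because $e_1$
and $e_2$ are red. It belongs to $W$, because $\gamma$ uses $f_1$ or
$f_2$ between $e_1$ and $e_2$.

The diameter of the bead is between $18\ell_i$ and $100\ell_i$. Hence
different scales give different beads. Different centers at one scale
also give different beads, since their cores are disjoint.

By (a), $\{f_1,f_2\}$ is the boundary of a part of the bead that contains
its entrance but not its exit. Replace $W_1$ and $W_2$ by single bonds of
rate $h_i$. Rule II then gives the bead the rate $h_i/2$. Every other
nontrivial element of the chain has some positive rate, again by Rule II.
By Rule I, $W$ has strength $X/2$. So $M(N,X/2)$ occurs with $f=e$.
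$\square$

{\bf Lemma 2.} {\it There are $\epsilon\in(0,1)$, $j_0$ and numbers
$h_j\geq c\,\ell_j^{2\epsilon}\rho(\ell_j)$ such that
$\PP(M(\ell_j,h_j))\geq q_*$ whenever $j\geq j_0$ and
$\ell_j\leq\xi(p)$.}

{\it Proof.} The event $M(\ell_1,1)$ occurs if the horizontal axis is
open and the rest of the cross is closed, with a single vertex as the
cell. Its probability is therefore bounded below. Lemma 1 with $I=\{1\}$
gives $j_0$ and $c_0>0$ such that
$\PP(M(\ell_j,c_0\rho(\ell_j)))\geq q_*$ for $j\geq j_0$.

Put $b=b(q_*)$ and $c_1=c(q_*)$, and define
$$
u_j=\max\Big\{c_0,\;c_1\sum_{i=j_0}^{j-b}u_i\Big\},\qquad
h_j=u_j\,\rho(\ell_j).
$$
By Lemma 1 and induction, $\PP(M(\ell_j,h_j))\geq q_*$. The partial sums
$S_j=\sum_{i=j_0}^ju_i$ satisfy
$$
S_j\geq S_{j-1}+c_1S_{j-b}\geq(1+c_1)\,S_{j-b}.
$$
Thus $S_j$, and with it $u_j$, grows at least exponentially in $j$.
$\square$

Gaining a power by a fixed improvement on each scale is also the strategy
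used for the chemical distance in Ref.~\cite{DHS}.

\subsection{Red Bonds Are in Series with Weak Cells}
\label{pivotal}

Call an open bond $e$ {\em $(R,h)$-good} if the box of radius $R$ around
$e$ contains
\begin{itemize}
\item a cell of strength $h$, together with its network, with a boundary
bond $f$, and
\item a vertex set whose open boundary is $\{e,f\}$.
\end{itemize}
Reversing the coupling on $e$ is then gauge equivalent to reversing the
coupling on $f$.

{\bf Lemma 3.} {\it Let $k\geq2$, $t\geq j_0+k$,
$R=\ell_{t+1}\leq\xi(p)$ and $h=\min_{t-k\leq j<t}h_j$. Then}
\begin{equation}
\PP\big(A(R),\ e\text{ is not }(R,h)\text{-good}\big)\leq\frac Ck\,\alpha(R).
\end{equation}

{\it Proof.} For $t-k\leq j\leq t$, let $F_j$ be the event that $e$ is
not $(\ell_{i+1},h_i)$-good for any $i$ with $t-k\leq i<j$. This event is
determined by $B_{\ell_j}$. Put
$$
v_j=\PP(F_j\cap A(R)),\qquad
w_j=\PP(F_j\cap A(2\ell_j))\,\alpha(\ell_j,R).
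$$
The $v_j$ are nonincreasing, and $v_j\leq Cw_j$ by independence.

For $j<t$, glue the regular event $F_j\cap\hat A(4\ell_j)$ to a copy of
$M(\ell_j,h_j)$ centered at $(30\ell_j,0)$. Use an open tube between the
two, and dual tubes that join their tops and their bottoms. Lead the
outer connections through the cross of size $50\ell_j$, and extend them
to distance $R$ by (P3). The dual tubes close a walk whose only open
bonds are $e$ and $f$, so $e$ is $(\ell_{j+1},h_j)$-good. With Lemma 2 we
obtain
\begin{equation}
v_j-v_{j+1}\geq c\,\PP(F_j\cap\hat A(4\ell_j))\,\alpha(\ell_j,R).
\label{gain}
\end{equation}

For $j>t-k$ we have
$F_j\cap A(\ell_j)\subset F_{j-1}\cap A(2\ell_{j-1})$ and
$\alpha(\ell_j,R)\leq C\alpha(\ell_{j-1},R)$. So Eq.~(\ref{sep}), with a
small fixed $\delta$, and Eq.~(\ref{gain}) give
$$
w_j\leq\tfrac12w_{j-1}+C\,(v_j-v_{j+1}),\qquad t-k<j<t .
$$
Both $w_{t-k}$ and $v_{t-k}$ are at most $C\alpha(R)$. Summing over $j$
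therefore yields $\sum_{t-k<j<t}w_j\leq C\alpha(R)$. Every term of this
sum is at least $c\,v_t$, and $v_t$ bounds the probability in the lemma.
$\square$

\subsection{Coarse Graining}
\label{blocks}

Let $n\leq\xi(p)$ be a large power of $1000$. Mark each bond
independently with probability $s=D/\rho(n)$. The marks are only a device
for choosing cuts, and they do not change the spin glass. Call an open
marked bond {\em important} if, after deleting some set of other marked
bonds, it has four alternating arms to distance $n$. The idea of
retaining only such bonds comes from Ref.~\cite{GPS2}.

Put $R=n/1000^r$ and take $h$ from Lemma 3. For fixed $r$ and $k$,
\begin{equation}
h\geq c\,n^{2\epsilon}\rho(n).
\label{hbound}
\end{equation}

Tile the lattice by $n\times n$ blocks. The {\em neighborhood} of a block
is the $3\times3$ array of blocks around it. A block is {\em nice} if the
following hold in its neighborhood:
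\begin{enumerate}
\item[(i)] after deleting the marked bonds, a dual circuit surrounds the
block;
\item[(ii)] no important bond is within distance $4R$ of another
important bond (inside or outside the neighborhood);
\item[(iii)] every important bond for which $A(R)$ holds in the original
configuration is $(R,h)$-good.
\end{enumerate}

{\bf Lemma 4.} {\it For every $\eta>0$ one can fix $D$, $r$ and $k$ so
that, for all large $n\leq\xi(p)$, a block is nice with probability at
least $1-3\eta$.}

{\it Proof.} The unmarked open bonds have density
$p(1-s)\leq1/2-(D/2-C)/\rho(n)$. By (P2) we can fix $D$ so that (i) fails
with probability at most $\eta$.

Consider two important bonds at distance $d\leq4R$. Each has four arms,
in the sense of (P5), to distance $d/3$. The pair has four such arms from
distance $2d$ to distance $n$. These events involve disjoint sets of
bonds. So (ii) fails with probability at most
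$$
C_D\,n^2s^2\sum_{d\leq4R}d\,\alpha(d)^2\,\alpha(d,n)
\leq C_D\,s^2\rho(n)\,\rho(R)\leq C_D\,\frac{\rho(R)}{\rho(n)} .
$$
This is at most $\eta$ for large $r$.

By Lemma 3 and (P5), condition (iii) fails with probability at most
$$
C_D\,n^2s\,\frac{\alpha(R)}k\,\alpha(R,n)\leq\frac{C_D}k .
$$
This is at most $\eta$ for large $k$. $\square$

Niceness depends only on a bounded number of nearby blocks. For a small
fixed $\eta$, the nice blocks therefore dominate independent site
percolation with a density as close to one as we wish~\cite{LSS}. By
(ii), the neighborhood of a nice block contains a bounded number of
important bonds.

\subsection{Proof of Theorem 1}

Rule III, applied to a straight seam, gives $\EE\,\Delta F^2\leq8L$ for
every percolation configuration. This settles the case of bounded
$\Lambda$. Otherwise, let $n$ be the largest power of $1000$ below
$\Lambda/(C_1\ln\Lambda)$, with $C_1$ large.

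Extend the percolation configuration to the infinite cylinder, and set
the couplings outside the sample to zero. Let the sample occupy the rows
$1,\ldots,L$. Consider a rectangle of blocks of width about $L/2$ that
covers the rows from $-L$ to $2L$. With probability at least
$1-Ce^{-cL/n}$, it has at least $cL/n$ disjoint vertical crossings by
adjacent nice blocks~\cite{Grimmett}. The shortest of them contains at
most $CL/n$ blocks. Assume that this event occurs.

By (i), deleting the marked bonds in the neighborhoods of these blocks
creates a dual path from row $-L$ to row $2L$. Among those bonds, choose
a set $S$ that is minimal under inclusion and whose deletion still
creates such a path. Fix a self-avoiding such path. The open bonds it
crosses are exactly those of $S$.

Let $e\in S$ lie within distance $L/2$ of the sample, and delete
$S\setminus\{e\}$. The two parts of the path on either side of $e$ reach
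distance $n$. By minimality, no dual path avoiding $e$ joins them. They
are therefore separated by two open arms, and $e$ is important.

Let $S_0$ be the part of $S$ inside the sample. By (ii), each $e\in S_0$
is more than $4R$ away from all other bonds of $S$. Its four arms up to
distance $R$ are thus present in the original configuration. By (iii) it
is $(R,h)$-good, with a cell $W_e$ and a boundary bond $f_e$. The
networks of these cells are disjoint, and $|S_0|\leq CL/n$.

Reversing all couplings along the dual path is gauge equivalent to making
the boundary anti-periodic. The nonzero couplings on the path belong to
$S_0$. By further gauge transformations, we may reverse the bonds $f_e$,
$e\in S_0$, instead.

Now trace out the cells $W_e$, and let $K_e$ be their effective
couplings. These are independent and have rate $h$. With the other
couplings fixed,
$$
\Delta F=F\big((-K_e)_{e\in S_0}\big)-F\big((K_e)_{e\in S_0}\big),
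$$
where $F$ is the free energy of the reduced system. This function is odd,
and 2-Lipschitz in each $K_e$. By Rule III its second moment is at most
$8|S_0|/h^2$. Together with Eq.~(\ref{hbound}), this gives
\begin{equation}
\sigma(\Delta F)^2\leq\frac{C\,L/n}{n^{4\epsilon}\rho(n)^2}+C\,L\,e^{-cL/n}.
\end{equation}
Since $L/n\geq C_1\ln\Lambda$, the last term is at most $C\Lambda^{-10}$
for large $C_1$. Replacing $n$ by $\Lambda$ in the first term costs a
power of $\ln\Lambda$, by Eq.~(\ref{qm}). This cost is absorbed by
lowering $4\epsilon$ to $2\epsilon$, and Eq.~(\ref{main}) follows.
$\square$

\subsection{Proof of Theorem 2}

Round $n$ down to a power of $1000$. Extend the percolation configuration
to $\mathbb Z^2$, with zero couplings outside the given subgraph.

Let $\mathcal I$ be the set of important bonds that lie in the
neighborhood of a nice block, satisfy $A(R)$, and are farther than $n$
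from both $i$ and $j$. For each $e\in\mathcal I$, choose a cell $W_e$ and
a bond $f_e$ as in (iii), by a local rule. The cells are disjoint by
(ii). Trace them all out, which does not change $\langle x_ix_j\rangle$.

In any Ising model without a field, $|\langle x_ix_j\rangle|$ is at most
the probability that $i$ and $j$ are connected when each bond is retained
independently with probability $1-e^{-2|J|/T}$~\cite{ACCN,Newman}. We
apply this to the reduced system, and weaken the bound by retaining all
ordinary open bonds. After averaging over the couplings, the cell bonds
are retained independently, each with probability at most $2/(hT)$.

Call a nice block {\em sealed} if the cell bond of no $e\in\mathcal I$ in
its neighborhood is retained. A block is sealed with probability at least
$1-3\eta-C/(hT)$, and the dependence has finite range. By
Eq.~(\ref{hbound}) and the hypothesis on $T$, this probability is close
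to one. So, with probability at least $1-Ce^{-c|i-j|/n}$, a circuit of
sealed blocks separates $i$ from $j$ and stays at distance $10n$ from
both~\cite{LSS,Grimmett}.

On this event, choose a minimal set $S$ of marked bonds in the
neighborhoods of those blocks whose deletion disconnects $i$ from $j$.
Restoring any one $e\in S$ reconnects the two sites, so $e$ is important.
Condition (ii) then shows, as before, that $e\in\mathcal I$.

After deleting $S$, the cluster of $i$ is a vertex set whose open
boundary in the original configuration is $S$. Take its symmetric
difference with the sets whose open boundaries are $\{e,f_e\}$, for
$e\in S$. The result contains $i$ but not $j$, and its open boundary is
$\{f_e:e\in S\}$. Every open path from $i$ to $j$ therefore passes
through one of the cells $W_e$, $e\in S$. None of their bonds is
retained, so $i$ and $j$ are not connected. $\square$

\section{Conclusion}
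\label{conclusion}

We have shown that the dilute two-dimensional spin glass is softer near
$p_c$ than the corresponding ferromagnet, by a power of the size. This
gives $\phi>1$ for every symmetric coupling distribution that satisfies
Eq.~(\ref{rate}), and the bounds hold for the free energy at all
temperatures. It confirms the qualitative prediction of Ref.~\cite{BBF},
for which the evidence had been numerical~\cite{BH,BM}.

We have not proved that $y_P$ exists, and we have no useful numerical
value for $\epsilon$. The independence of $y$ from $p$, which
Ref.~\cite{BH} supports by simulation, is not settled here either.

Rules I and II suggest a sharper statement. If the effective resistance
were a rate for $K$ on every planar network, as it is on series-parallel
ones, then $-y_P$ would be at least the resistance exponent of critical
percolation. The measured values, $0.993(3)$~\cite{BM} and
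$0.9826(8)$~\cite{Grassberger}, are consistent with this. We were not
able to prove it, because a domain wall in a general network can cross
the current lines several times.

\end{document}
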